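\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\arr}{arr}
\newcommand{\eps}{\varepsilon}
\newcommand{\LT}{\mathbb{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tO}{\widetilde{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Temporal Betweenness at the Cost of\\ One Matrix Product per Time Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunelli, Crescenzi, and Viennot showed how to compute the betweenness of all nodes of a temporal graph with $n$ nodes and $M$ temporal edges in time $O(nM)$. With unit travel times and $T$ distinct time steps this is $O(n^3T)$. We lower the exponent of $n$ for all five of their optimality criteria and for every waiting constraint, and in several cases we determine it. For shortest paths our algorithm runs in time $\tO(n^{\omega+\eps}T)$, where $\omega\le 9/4$ is the exponent of matrix multiplication. The same bound holds for shortest foremost paths when $T\ge n^{4-\omega}$, and for foremost walks under any waiting constraint. These bounds are essentially optimal for algebraic algorithms: we prove, unconditionally, that $\Omega(n^{\omega}T)$ arithmetic operations are necessary if temporal edges may have multiplicities. For every criterion and every waiting constraint we obtain time $O(n^{2.589}T)$, by an algorithm which also accepts arbitrary positive travel times and never exceeds $O(nM)$. This last algorithm retains its running time, up to polylogarithmic factors, when bit operations are counted and an inverse polynomial error is allowed.
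\end{abstract}

\section{Introduction}

The betweenness of a node, introduced by Freeman~\cite{Freeman}, adds up over all pairs of other nodes the fraction of optimal paths that visit it. In a static graph with $n$ nodes and $m$ edges, the algorithm of Brandes~\cite{Brandes} obtains all these values in time $O(nm)$. For each source, it counts optimal paths in a forward pass and distributes their contributions in a backward pass.

In a \emph{temporal graph} each edge has a departure time and a travel time, and a walk has to respect the order of time. The walk is \emph{restless} if, in addition, it may stay at a node for at most $\beta$ time units. A walk can be optimal in several senses: it can be shortest (Sh), foremost (Fo), fastest (Fa), shortest foremost (SFo), or shortest fastest (SFa). Bu\ss\ et al~\cite{BMNR} computed the non-restless Sh and SFo betweenness in time $O(n^3T^2)$, where $T$ is the number of distinct time steps. Their strict paths correspond to unit travel times. Brunelli, Crescenzi, and Viennot~\cite{BCV} reduced the time to $O(nM)$, where $M$ is the number of temporal edges, and hence to $O(n^3T)$ in the model of~\cite{BMNR}. They obtained the same bound for restless walks under all five criteria, conjectured that their algorithm is optimal, and asked for lower bounds.

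The algorithm of~\cite{BCV} spends linear time on each source, so any progress has to come from handling many sources together. We do so, and obtain the following results (see also Table~\ref{tab:results}). All our algorithms are deterministic. Throughout, $\eps>0$ is an arbitrary constant and $\tO$ hides factors polylogarithmic in $nT$.

\begin{itemize}
\item With unit travel times, we compute the exact non-restless Sh betweenness in time $\tO(n^{\omega+\eps}T)$, which is $\tO(n^{2.251}T)$. For the SFo betweenness the time is $\tO(n^{\omega+\eps}T+n^4)$ (Theorem~\ref{thm:nonrestless}).

\item For all five criteria and every $\beta$, we compute the exact betweenness in time $O(n^{2.589}T)$ whenever the number of distinct travel times is bounded. The algorithm works on every temporal graph, and its running time is always $O(nM)$ (Theorem~\ref{thm:restless}).

\item We also reach the exponent $\omega$ for Fo walks with any $\beta$, and for Sh, SFo, and Fa walks when $\beta$ is infinite or bounded by a constant (Theorem~\ref{thm:other}).

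\item Like those of~\cite{Brandes,BMNR,BCV}, the bounds above charge one unit for an arithmetic operation, although there may be exponentially many optimal walks. The size of these numbers prevented some of the experiments of~\cite{BCV}. We prove that our general algorithm needs only logarithmic precision to achieve an inverse polynomial error (Theorem~\ref{thm:bits}).

\item For every criterion and every $\beta$, we prove that an arithmetic program computing the betweenness from the multiplicities of the temporal edges needs $\Omega(n^\omega T)$ operations (Theorem~\ref{thm:lower}). Our exact algorithms are programs of this kind, so in this model the exponent $\omega$ is optimal wherever we reach it.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{@{}lcccc@{}}\toprule
Criterion & Previous~\cite{BCV} & Any $\beta$ & $\beta=\infty$ or $\beta=O(1)$ & Lower bound\\\midrule
Sh & $O(n^3T)$ & $O(n^{2.589}T)$ & $\tO(n^{\omega+\eps}T)$ & $\Omega(n^\omega T)$\\
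SFo & $O(n^3T)$ & $O(n^{2.589}T)$ & $\tO(n^{\omega+\eps}T+n^4)$ & $\Omega(n^\omega T)$\\
Fo & $O(n^3T)$ & $O(n^{\omega+\eps}T)$ & $O(n^{\omega+\eps}T)$ & $\Omega(n^\omega T)$\\
Fa & $O(n^3T)$ & $O(n^{2.589}T)$ & $\tO(n^{\omega+\eps}T)^\dagger$ & $\Omega(n^\omega T)$\\
SFa & $O(n^3T)$ & $O(n^{2.589}T)$ & $O(n^{2.589}T)$ & $\Omega(n^\omega T)$\\\bottomrule
\end{tabular}
\caption{Exact betweenness of all nodes with unit travel times. The lower bound is for arithmetic programs. In the entry marked $\dagger$, $T$ also counts the time steps without edges.}
\label{tab:results}
\end{table}

Thus $O(n^3T)$ is not optimal for any of the five criteria, and $O(nM)$ can be beaten by a polynomial factor when the time steps are dense enough. For non-restless shortest paths, an average of $n^{1.26}$ edges per step suffices. We do not beat $O(nM)$ when all time steps are sparse. If the conjecture of~\cite{BCV} is read as a worst-case statement in $n$ and $M$ alone, it therefore remains open. Our algorithms also use more than the linear space of~\cite{BCV}.

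We keep the forward, intermediate, and backward phases of~\cite{BCV}, but run them on matrices with one row per source. The obstacle to fast matrix multiplication is that the edges lying on optimal walks differ from source to source. In the non-restless case we avoid it by recursing on time. A walk confined to $h$ steps has at most $h$ edges, so joining two periods of $h$ steps costs about $h$ matrix products, and each level of the recursion costs about $T$ of them. In the restless case we scan time in order, and group the nodes according to the cost at which each source reaches them.

\section{Related work}

Besides~\cite{BMNR,BCV}, exact algorithms for temporal betweenness were given by Rymar et al~\cite{Rymar}, with time $O(n^2MT^2)$, and by Naima~\cite{Naima}, with time $O(nMT+n^2T)$. These two also treat non-strict walks, which we do not consider. To our knowledge, $O(nM)$ was the best bound known in every case studied here. Products of the adjacency matrices of successive time steps have been used to define walk-based centralities~\cite{Grindrod} and to compute temporal reachability~\cite{Lentz}. In static graphs, Chan, Vassilevska Williams, and Xu~\cite{CVX} applied fast matrix multiplication to counting shortest paths and to betweenness.

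Several of our tools are borrowed. Pairs formed by a distance and a count make up the geodetic semiring of Batagelj~\cite{Batagelj}. Encoding small distances as exponents goes back to Yuval~\cite{Yuval} and to Alon, Galil, and Margalit~\cite{AGM}. Cutting sorted rows into buckets originates with Matou\v{s}ek~\cite{Matousek}, and Lemma~\ref{lem:bucket} is a counting version of a product used for node-weighted shortest paths~\cite{Chan,AFJVX}. The theorem of Baur and Strassen~\cite{BS} was applied to graph algorithms by Cygan, Gabow, and Sankowski~\cite{CGS}. Viewing betweenness as a logarithmic derivative of a weighted sum over walks is familiar from randomized shortest paths~\cite{Kivimaki}.

Our numerical exponents rely on the recent bound $\omega\le9/4$~\cite{OpenAI} and on its rectangular form, proved in~\cite{ABZ} following Uzna\'nski. Some standard sources of conditional lower bounds have lately been refuted, including the APSP hypothesis~\cite{AV} and the exponential time hypothesis~\cite{ETH}. Our lower bound uses no hypothesis, and rests instead on the asymptotic sum inequality of Sch\"onhage~\cite{Schonhage}.

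\section{Basic definitions and results}
\label{sec:prelim}

We follow the definitions of~\cite{BCV}. The statements of this section are proved in Appendix~\ref{app:prelim}.

\medskip\noindent\textbf{Temporal graphs and walks.}
A \emph{temporal graph} $G=(V,E,\beta)$ has $n$ nodes, $M$ temporal edges, and a maximum waiting time $\beta\in\mathbb N\cup\{\infty\}$. A \emph{temporal edge} $e=(u,v,\tau,\lambda)$ leaves its tail $u$ at time $\dep(e)=\tau\in\mathbb N$ and reaches its head $v$ at time $\arr(e)=\tau+\lambda$, where the travel time $\lambda$ is a positive integer. Loops are allowed, and we assume that no node is isolated. The number of distinct departure times is $T$.

An \emph{$st$-walk} is a non-empty sequence $W=\langle e_1,\dots,e_l\rangle$ of temporal edges, leading from $s$ to $t$, in which the head of $e_i$ is the tail of $e_{i+1}$ and $\arr(e_i)\le\dep(e_{i+1})\le\arr(e_i)+\beta$. We write $|W|=l$, $\dep(W)=\dep(e_1)$, and $\arr(W)=\arr(e_l)$, and we let $\mu_u(W)$ be the number of edges of $W$ with head $u$. Departure times strictly increase along a walk. Hence no edge is repeated, $|W|\le M$, and there are fewer than $2^M$ walks.

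\medskip\noindent\textbf{Optimal walks.}
Among the $st$-walks, the Sh, Fo, and Fa walks minimise $|W|$, $\arr(W)$, and $\arr(W)-\dep(W)$, respectively. The SFo and SFa walks are those with fewest edges among the Fo and the Fa walks. With $K=M+1$, the optimal walks are in each case the ones that minimise the integer \emph{cost}
\[
\gamma(W)=p\arr(W)-q\dep(W)+r|W|,
\]
where $(p,q,r)$ is $(0,0,1)$ for Sh, $(1,0,0)$ for Fo, $(1,1,0)$ for Fa, $(K,0,1)$ for SFo, and $(K,K,1)$ for SFa. Let $\chi_{s,t}=1$ if $s\ne t$ and an $st$-walk exists, and $\chi_{s,t}=0$ otherwise. In the first case, $\mathcal W_{s,t}$ is the set of optimal $st$-walks and $c^*_{s,t}$ is their cost.

\medskip\noindent\textbf{Betweenness.}
We allow each temporal edge to have a positive rational \emph{multiplicity} $w_e$, and we count a walk $w(W)=\prod_{e\in W}w_e$ times. Integer multiplicities model parallel edges, and the setting of~\cite{BCV} is $w\equiv1$. Let
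\[
\sigma^*_{s,t}=\sum_{W\in\mathcal W_{s,t}}w(W),\qquad
\sigma^*_{s,u,t}=\sum_{W\in\mathcal W_{s,t}}\mu_u(W)\,w(W).
\]
The \emph{betweenness} of $u$ and the \emph{dependency} of $s$ on $u$ are, respectively,
\[
b_u=\sum_{s,t\in V\setminus\{u\}:\,\chi_{s,t}=1}\frac{\sigma^*_{s,u,t}}{\sigma^*_{s,t}},\qquad
\delta_{s,u}=\sum_{t\in V:\,\chi_{s,t}=1}\frac{\sigma^*_{s,u,t}}{\sigma^*_{s,t}}.
\]
The first part of the next fact is Fact~3 of~\cite{BCV}.

\begin{fact}\label{fact:formula}
For every node $u$ we have $b_u=\sum_{s\ne u}(\delta_{s,u}-\chi_{s,u})$. For every criterion other than Fo, we also have $\delta_{u,u}=0$.
\end{fact}

\noindent\textbf{Snapshots.}
A \emph{snapshot} is a maximal set of temporal edges having the same departure time and the same arrival time. Let $E_1,\dots,E_k$ be the snapshots, by non-decreasing departure time. Snapshot $E_i$ has departure time $\tau_i$, arrival time $a_i$, and $m_i$ edges, whose endpoints form a set $V_i$ of $n_i$ nodes. Its matrix $A_i$ has $A_i[u,v]=w_e$ if $e\in E_i$ goes from $u$ to $v$, and zeros elsewhere. With unit travel times, $k=T$. As in~\cite{BCV}, the edges are given sorted both by departure and by arrival time, so radix sort lists the snapshots in either order in time $O(M)$.

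\medskip\noindent\textbf{Model of computation.}
Except in Section~\ref{sec:bits}, an operation on indices or times costs one unit, and so does an arithmetic operation or a zero test on rational numbers. Two $\nu\times\nu$ matrices over $\Q$ can be multiplied by a bilinear algorithm with $O(\nu^{\omega+\eps})$ operations. By~\cite[Theorems~1.1 and~1.2]{ABZ}, we have $\omega\le9/4$ and, for every fixed $\kappa\ge1$, a $\lceil\nu^\kappa\rceil\times\nu$ matrix can be multiplied by a $\nu\times\nu$ matrix with
\begin{equation}\label{eq:rect}
O\bigl(\nu^{1+\kappa+1/(4\kappa)+\eps}\bigr)
\end{equation}
operations.

We call an algorithm \emph{oblivious} if, once $G$ is fixed, its sequence of operations is the same for all positive multiplicities. All our exact algorithms are oblivious. Indeed, the only tests they apply to quantities depending on $w$ are zero tests on polynomials in $w$ with non-negative coefficients. For such algorithms it is enough to count walks.

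\begin{lemma}\label{lem:diff}
Consider a criterion other than Fo. If an oblivious algorithm computes all values $\sigma^*_{s,t}$ in time $S\ge M+n^2$, dividing only by constants, then all values $b_u$ can be computed in time $O(S)$.
\end{lemma}

\noindent\textbf{Leading terms.}
Let $\LT$ consist of $0$ and of the monomials $ax^c$ with \emph{coefficient} $a\in\Q_{>0}$ and \emph{exponent} $c\in\mathbb Z$, stored as pairs. Monomials are multiplied and inverted as usual. Their sum keeps only the lowest order:
\[
ax^c\oplus a'x^{c'}=
\begin{cases}
ax^c&\text{if }c<c',\\
(a+a')x^c&\text{if }c=c',\\
a'x^{c'}&\text{if }c>c'.
\end{cases}
\]
This makes $\LT$ a commutative semiring, which contains $\Q_{\ge0}$ as $0$ and the monomials of exponent $0$. We write $\otimes$ for the product of matrices over $\LT$. When $\chi_{s,t}=1$,
\begin{equation}\label{eq:lead}
\bigoplus_{st\text{-walks }W}w(W)\,x^{\gamma(W)}=\sigma^*_{s,t}\,x^{c^*_{s,t}}.
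\end{equation}
We need two fast products. In the first, all exponents are small. In the second, one factor has arbitrary exponents and the other is a rational matrix.

\begin{lemma}\label{lem:small}
Two $\nu\times\nu$ matrices over $\LT$ with exponents in $\{0,\dots,h\}$, where $h\ge1$, can be multiplied in time $O(\nu^{\omega+\eps}h\log^2(2h))$.
\end{lemma}

\begin{lemma}\label{lem:bucket}
If $X\in\LT^{\nu\times\nu}$ and $A\in\Q_{\ge0}^{\nu\times\nu}$, then $X\otimes A$ can be computed in time $O(\nu^{2.589})$.
\end{lemma}

\section{Computing the Sh and the SFo betweenness}

We give two algorithms. The first recurses on time and reaches the exponent $\omega$. The second scans the snapshots in order, and handles any waiting constraint and any travel times.

\subsection{The non-restless case}

Suppose that $\beta=\infty$ and that all travel times are $1$. The only temporal condition on a walk is then that its edges belong to snapshots of increasing index. Algorithm~\ref{alg:tree} uses the matrices $N_i=I\oplus xA_i$, in which $I$ accounts for waiting and $xA_i$ for traversing one edge.

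\begin{algorithm}[ht]
\caption{Non-restless Sh or SFo betweenness of all nodes}\label{alg:tree}
Build a balanced binary tree of intervals, with root $[1,T]$ and leaves $\{1\},\dots,\{T\}$\;
\lForEach{leaf $\{i\}$}{$P_{\{i\}}:=N_i$}
\lForEach{interval $J$ with left child $J'$ and right child $J''$, bottom-up}{$P_J:=P_{J'}\otimes P_{J''}$}
\ForEach{pair $s\ne t$ with $P_{[1,T]}[s,t]\ne0$}{
 for Sh: $\sigma^*_{s,t}:=$ the coefficient of $P_{[1,T]}[s,t]$\;
 for SFo: split $[1,f(s,t)]$ into consecutive tree intervals $J_1,\dots,J_l$, and let $\sigma^*_{s,t}$ be the coefficient of $(P_{J_1}\otimes\dots\otimes P_{J_l})[s,t]$\;
}
Obtain all values $b_u$ by Lemma~\ref{lem:diff}\;
\end{algorithm}

\noindent\textbf{Forward phase.}
For each interval $J$ of the tree, we compute the ordered product $P_J$ of the matrices $N_i$ with $i\in J$. Its entries give the length and the number of the shortest walks that use only snapshots in $J$. Their exponents are at most $|J|$, so Lemma~\ref{lem:small} applies with $h=|J|$.

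\medskip\noindent\textbf{Intermediate phase.}
The Sh counts are read at the root. For SFo, let $f(s,t)$ be the least $f$ such that the first $f$ snapshots contain an $st$-walk. The SFo $st$-walks are the shortest $st$-walks within these snapshots. We count them by multiplying one row vector by $O(\log T)$ of the stored matrices.

\medskip\noindent\textbf{Backward phase.}
We traverse the arithmetic operations of the first two phases in reverse order, and accumulate derivatives with respect to the multiplicities. This is the algorithm behind Lemma~\ref{lem:diff}. It never forms the $nM$ contributions of individual sources to individual edges, which the algorithm of~\cite{BCV} computes explicitly.

\begin{theorem}\label{thm:nonrestless}
Let $G=(V,E,\infty)$ have unit travel times. Algorithm~\ref{alg:tree} computes the Sh betweenness of all nodes in time $\tO(n^{\omega+\eps}T)$, and their SFo betweenness in time $\tO(n^{\omega+\eps}T+n^4)$.
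\end{theorem}

The proof is in Appendix~\ref{app:nonrestless}. The term $n^4$ is absorbed when $T\ge n^{4-\omega}$, and in particular when $T\ge n^2$.

\subsection{The restless case}

Now let $\beta$ and the travel times be arbitrary. The future of a walk depends on when it reached its current node, so a period of time is no longer summarised by an $n\times n$ matrix. Algorithm~\ref{alg:scan} processes one snapshot at a time instead. It depends on the criterion only through $(p,q,r)$, and so covers all five criteria. We write $j\to i$ if $a_j\le\tau_i\le a_j+\beta$, that is, if an edge of $E_i$ may follow an edge of $E_j$. The rows of $F_i$, $B_i$, and $C_i$ are indexed by sources, and only their columns in $V_i$ are computed.

\begin{algorithm}[ht]
\caption{Betweenness of all nodes, for any $\beta$ and any criterion}\label{alg:scan}
\ForEach{$i$, by non-decreasing $\tau_i$}{
 $F_i:=x^r\bigl(x^{-q\tau_i}I\oplus\bigoplus_{j:\,j\to i}F_j\bigr)\otimes A_i$\;}
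$Z:=\bigoplus_i x^{pa_i}F_i$\;
\lForEach{$s,t\in V$}{$R[s,t]:=1/Z[s,t]$ if $s\ne t$ and $Z[s,t]\ne0$, and $R[s,t]:=0$ otherwise}
\ForEach{$i$, by non-increasing $a_i$}{
 $B_i:=x^{pa_i}R\oplus\bigoplus_{j:\,i\to j}C_j$\;
 $C_i:=x^rB_i\otimes A_i^{\top}$\;}
\lForEach{$s,u\in V$}{$\Delta[s,u]:=\bigoplus_{i:\,u\in V_i}F_i[s,u]\,B_i[s,u]$}
Let $\delta_{s,u}$ be the coefficient of $x^0$ in $\Delta[s,u]$, and obtain all values $b_u$ by Fact~\ref{fact:formula}\;
\end{algorithm}

\noindent\textbf{Forward phase.}
The entry $F_i[s,v]$ summarises the walks from $s$ that end by entering $v$ through an edge of $E_i$. For each node, the sum over $j\to i$ ranges over a sliding window of time, and we maintain it without subtractions. The product by $A_i$ is computed edge by edge or by Lemma~\ref{lem:bucket}, whichever is cheaper.

\medskip\noindent\textbf{Intermediate phase.}
The entry $Z[s,t]$ is the monomial in~\eqref{eq:lead}. Multiplying by its inverse $R[s,t]$ divides by the number of optimal $st$-walks and shifts the optimal cost to zero.

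\medskip\noindent\textbf{Backward phase.}
The entry $B_i[s,v]$ summarises the ways of completing a walk that reaches $v$ at time $a_i$, each weighted by the entry of $R$ for its target. In $F_i[s,u]B_i[s,u]$, optimal walks have exponent zero and all other walks have positive exponent. Reading the coefficient of $x^0$ thus selects the optimal walks, and no successor relation has to be stored.

\begin{theorem}\label{thm:restless}
For every temporal graph $G=(V,E,\beta)$ and each of the five criteria, Algorithm~\ref{alg:scan} computes the betweenness of all nodes in time
\begin{equation}\label{eq:time}
O\Bigl(n\sum_{i=1}^k\min\{m_i,\,n_i^{1.589}\}\Bigr).
\end{equation}
This is always $O(nM)$, and it is $O(n^{2.589}T)$ if there are $O(1)$ distinct travel times.
\end{theorem}

The proof is in Appendix~\ref{app:restless}.

\section{Computing other betweennesses}

The exponent $\omega$ can be reached in further cases. For Fo walks, the exponents can be removed from the products of Algorithm~\ref{alg:scan}. For bounded $\beta$, and for Fa walks, Algorithm~\ref{alg:tree} applies once each node is replaced by a constant number of states. The details are in Appendix~\ref{app:other}.

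\begin{theorem}\label{thm:other}
Let $G=(V,E,\beta)$ have unit travel times.
\begin{enumerate}
\item[(a)] For every $\beta$, the Fo betweenness of all nodes can be computed in time $O(n^{\omega+\eps}T)$.
\item[(b)] If $\beta=O(1)$, the Sh and the SFo betweenness can be computed within the bounds of Theorem~\ref{thm:nonrestless}.
\item[(c)] If $\beta=\infty$ or $\beta=O(1)$, the Fa betweenness can be computed in time $O(n^{\omega+\eps}L\log^3(2L))$, where $L=\tau_T-\tau_1+1$.
\end{enumerate}
\end{theorem}

\section{Computing with bounded precision}
\label{sec:bits}

A count of walks can have $\Theta(M)$ bits, so one may ask whether our gain depends on unit-cost arithmetic. For Algorithm~\ref{alg:scan} it does not. We replace $x$ by a tiny positive number and work in floating point. Outside the matrix products, the recurrences contain no subtraction. Inside them, the buckets of Lemma~\ref{lem:bucket} separate numbers of different magnitudes, so that fast matrix multiplication is applied only to short integers, and exactly. This gives the following result, proved in Appendix~\ref{app:bits}.

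\begin{theorem}\label{thm:bits}
Let $G=(V,E,\beta)$ have multiplicities $w\equiv1$ and largest arrival time $a_{\max}$, and let $d\ge1$. For each of the five criteria, all values $b_u$ can be computed with additive error at most $2^{-d}$, on a random access machine charged per bit, in time~\eqref{eq:time} multiplied by $(d+\log(Ma_{\max}))^{O(1)}$.
\end{theorem}

\section{A lower bound}

Fix a temporal graph $G$ and a criterion. An \emph{arithmetic program} for $G$ is a sequence of operations $+,-,\times,\div$, each applied to multiplicities $w_e$, rational constants, or earlier results. For all positive multiplicities, it must avoid division by zero and produce all values $b_u$. The program may depend arbitrarily on $G$, so that finding the optimal walks is free. Each of our exact algorithms yields such a program, whose length is at most its running time.

\begin{theorem}\label{thm:lower}
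There is a constant $c>0$ such that the following holds for all sufficiently large $n$, all $T\ge7$, and all $\beta\in\mathbb N\cup\{\infty\}$. There is a temporal graph $(V,E,\beta)$ with unit travel times, at most $n$ nodes, and at most $T$ time steps for which, under each of the five criteria, every arithmetic program has length at least $c\,n^\omega T$.
\end{theorem}

In Appendix~\ref{app:lower} we extract $\Omega(T)$ \emph{independent} matrix products from such a program. A walk that waits can mix edges meant for different products. We cancel these walks by following each product with two snapshots that undo its effect, as in reversible computation.

\section{Further research}

The main question left is whether $\tO(n^{\omega+\eps}T)$ is achievable in all the entries of Table~\ref{tab:results}. We have not obtained it for SFa walks, for SFo walks with few time steps, or for Sh, SFo, and Fa walks with general $\beta$. It is also open whether $O(nM)$ can be improved when all snapshots are sparse, as may happen when there are many distinct travel times. Finally, our algorithms work with any bilinear multiplication scheme, with correspondingly weaker exponents, and it would be useful to know at which densities they pay off in practice.

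\appendix
\part*{Appendix}

\section{Proofs of Section~\ref{sec:prelim}}
\label{app:prelim}

We use the theorem of Baur and Strassen~\cite{BS} in the following form. From a straight-line program of length $S$ for a rational function, one can construct in time $O(S)$ a program of length $O(S)$ for all its first partial derivatives. The construction introduces no division by a non-constant if the given program has none.

\paragraph{Proof of Fact~\ref{fact:formula}}
Let $W\in\mathcal W_{s,t}$. A non-empty proper prefix of $W$ is a walk with the same departure time, an earlier arrival time, and fewer edges. Since $p+r>0$, it has smaller cost, so it cannot end at $t$. Hence $\mu_t(W)=1$. It follows that, when $\chi_{s,u}=1$, the term $t=u$ of $\delta_{s,u}$ equals $1$. Removing this term and summing over $s\ne u$ gives $b_u$.

Similarly, a non-empty proper suffix of $W$ is a walk with the same arrival time, a later departure time, and fewer edges. For criteria other than Fo we have $q+r>0$, so the suffix has smaller cost and cannot start at $s$. As $t\ne s$, we get $\mu_s(W)=0$, and thus $\delta_{s,s}=0$.\qed

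\paragraph{Proof of Lemma~\ref{lem:diff}}
Run the algorithm and record its arithmetic operations, treating the $w_e$ as distinct inputs. By obliviousness, the recorded program is correct for all positive $w$, so it computes the polynomials $\sigma^*_{s,t}(w)$. With new inputs $y_{s,t}$ and $O(n^2)$ more operations, it computes
\[
\Phi(w,y)=\sum_{s,t:\,\chi_{s,t}=1}y_{s,t}\,\sigma^*_{s,t}(w).
\]
The set $\mathcal W_{s,t}$ does not depend on $w$, and no walk repeats an edge. Therefore $w_e\,\partial\sigma^*_{s,t}/\partial w_e$ is the sum of $w(W)$ over the walks of $\mathcal W_{s,t}$ containing $e$. Summing over the edges $e$ with head $u$ gives $\sigma^*_{s,u,t}$. At the point $y_{s,t}=1/\sigma^*_{s,t}$ we thus have
\[
\sum_{e\text{ with head }u}w_e\frac{\partial\Phi}{\partial w_e}=\sum_{s\in V}\delta_{s,u}=b_u+\sum_{s\ne u}\chi_{s,u},
\]
where the last equality uses both parts of Fact~\ref{fact:formula}. The theorem of Baur and Strassen evaluates all these derivatives in time $O(S)$.\qed

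\paragraph{Proof of Lemma~\ref{lem:small}}
Regard the two matrices as matrices over $\Q[x]$, and multiply them by a bilinear algorithm. It performs $O(\nu^{\omega+\eps})$ operations on polynomials of degree at most $2h$, each in time $O(h\log^2(2h))$~\cite{CK}. Every entry of the result is a sum of monomials with positive coefficients. Its lowest non-zero term, if any, is therefore the $\oplus$-sum of these monomials.\qed

\paragraph{Proof of Lemma~\ref{lem:bucket}}
Let $\kappa=(3+\sqrt7)/4$ and $g=\lceil\nu^{\kappa-1}\rceil$. Fix a row $s$ of $X$. Partition the indices $u$ with $X[s,u]\ne0$ into \emph{classes} of equal exponent, and sort the classes by increasing exponent. Each class with more than $\nu/g$ elements forms a \emph{heavy bucket}. Scan each maximal run of the remaining classes in order, and collect whole classes into a \emph{light bucket}, closing it as soon as it has more than $\nu/g$ elements or the run ends.

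A light bucket has at most $2\nu/g$ elements. Fewer than $g$ buckets have more than $\nu/g$ elements, and every other bucket ends one of at most $g$ runs. So row $s$ has at most $2g$ buckets. We number them in order, so that all exponents in a bucket are strictly smaller than those in later buckets.

Let $Y$ be the rational $2g\nu\times\nu$ matrix in which $Y[(s,j),u]$ is the coefficient of $X[s,u]$ if $u$ lies in bucket $j$ of row $s$, and is $0$ otherwise. Compute the ordinary product $YA$. As both factors are non-negative, $(YA)[(s,j),v]\ne0$ if and only if that bucket contains some $u$ with $A[u,v]\ne0$.

For each pair $(s,v)$, find the first such $j$. If there is none, then $(X\otimes A)[s,v]=0$. Otherwise, all terms of least exponent in $\bigoplus_uX[s,u]A[u,v]$ come from bucket $j$. If this bucket is heavy, with exponent $c$, the sum is $(YA)[(s,j),v]\,x^c$. If it is light, we add its terms directly in time $O(\nu/g)$.

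Apart from computing $YA$, the time is $O(\nu^2\log\nu+g\nu^2+\nu^3/g)=O(\nu^{4-\kappa})$. The cost of $YA$ is given by~\eqref{eq:rect}. The lemma follows, since
\[
1+\kappa+\frac1{4\kappa}=4-\kappa=\frac{13-\sqrt7}{4}<2.5886.\tag*{\qed}
\]

\section{Proof of Theorem~\ref{thm:nonrestless}}
\label{app:nonrestless}

Let $s\ne t$. In expanding $(N_1\otimes\dots\otimes N_f)[s,t]$, we choose at each step either to wait or to traverse an edge of the current snapshot. This entry is therefore $\bigoplus_Ww(W)x^{|W|}$, taken over the $st$-walks contained in the first $f$ snapshots. For $f=T$, its coefficient counts the Sh walks. For $f=f(s,t)$, the sum ranges exactly over the Fo walks, so its coefficient counts the SFo walks. By associativity, these are the values computed by Algorithm~\ref{alg:tree}.

By Lemma~\ref{lem:small}, computing $P_J$ from its children takes time $O(n^{\omega+\eps}|J|\log^2(2T))$. The intervals at one level of the tree are disjoint, and there are $O(\log(2T))$ levels. The forward phase thus takes time $O(n^{\omega+\eps}T\log^3(2T))$.

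For Sh, the intermediate phase takes time $O(n^2)$. For SFo, we first compute the zero pattern of $N_1\otimes\dots\otimes N_f$ for $f=1,\dots,T$, with one product of $0/1$ matrices per step. This gives all values $f(s,t)$ in time $O(n^{\omega+\eps}T)$. Each interval $[1,f(s,t)]$ splits into $O(\log(2T))$ tree intervals. Multiplying the unit row vector of $s$ by their matrices, one after the other, takes time $O(n^2\log(2T))$. The total over all pairs is $O(n^4\log(2T))$.

The first two phases are oblivious and divide only by constants. Lemma~\ref{lem:diff} therefore gives the betweenness within the same bounds.\qed

\section{Proof of Theorem~\ref{thm:restless}}
\label{app:restless}

\paragraph{Correctness}
If $j\to i$, then $\tau_j<a_j\le\tau_i<a_i$. Hence both recurrences refer only to matrices that have already been computed. We claim that
\begin{align}
Z[s,t]&=\bigoplus_{st\text{-walks }W}w(W)\,x^{\gamma(W)},\label{eq:Z}\\
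\Delta[s,u]&=\bigoplus_{t:\,\chi_{s,t}=1}\ \frac1{Z[s,t]}\bigoplus_{st\text{-walks }W}\mu_u(W)\,w(W)\,x^{\gamma(W)}.\label{eq:Delta}
\end{align}

A walk whose last edge is in $E_i$ either consists of that edge alone, or extends a walk whose last edge is in some $E_j$ with $j\to i$. By induction in the forward order,
\[
F_i[s,v]=\bigoplus_Pw(P)\,x^{r|P|-q\dep(P)},
\]
where $P$ ranges over the $sv$-walks with last edge in $E_i$. All these walks arrive at time $a_i$, which proves~\eqref{eq:Z}. In particular, $R[s,t]\ne0$ exactly when $\chi_{s,t}=1$.

A \emph{continuation} of $(v,i)$ is either a walk from $v$ whose first edge is in some $E_j$ with $i\to j$, or the empty sequence. We regard the latter as having weight $1$ and ending at $v$ at time $a_i$. A non-empty continuation consists of an edge of such an $E_j$, from $v$ to some $v'$, followed by a continuation of $(v',j)$. Since $C_j[s,v]=x^r\bigoplus_{v'}A_j[v,v']B_j[s,v']$, induction in the backward order gives
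\[
B_i[s,v]=\bigoplus_Qw(Q)\,x^{r|Q|+p\arr(Q)}R[s,t(Q)],
\]
where $Q$ ranges over the continuations of $(v,i)$ and $t(Q)$ is the node at which $Q$ ends.

Expanding $\bigoplus_iF_i[s,u]B_i[s,u]$ now gives one term for each way of cutting a walk $W$ from $s$ just after an edge with head $u$. If $W$ ends at $t$, there are $\mu_u(W)$ such cuts, and each contributes $w(W)x^{\gamma(W)}R[s,t]$. This proves~\eqref{eq:Delta}.

By~\eqref{eq:lead}, the term of $W$ in~\eqref{eq:Delta} is $(\mu_u(W)w(W)/\sigma^*_{s,t})\,x^{\gamma(W)-c^*_{s,t}}$. The power of $x$ is non-negative, and it is zero exactly when $W$ is optimal. Hence the coefficient of $x^0$ in $\Delta[s,u]$ is $\delta_{s,u}$, where this coefficient is $0$ if $\Delta[s,u]$ is zero or has positive exponent.

\paragraph{Running time}
The matrices $F_i$ and $C_i$ vanish outside the columns in $V_i$, and only these columns of the two window sums and of $B_i$ are needed.

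Consider the forward sums at a node $v$, and list the snapshots $j$ with $v\in V_j$ by arrival time. Those with $j\to i$ are the ones with $a_j\in[\tau_i-\beta,\tau_i]$. They form an interval of the list, and both its ends move forward as $\tau_i$ grows. We therefore need the sum of a queue of columns $F_j[\cdot,v]$, which we update whenever $v\in V_i$.

We use the folklore implementation of a queue by two stacks. New columns are pushed on the first stack, whose total is maintained. Each element of the second stack stores the sum of itself and of the elements below it. Deletions pop the second stack; when it is empty, the first stack is first emptied into it. The sum of the queue is the total of the first stack plus the sum stored at the top of the second. Each column and each query thus costs $O(n)$ operations. The backward sums are handled in the same way, with the snapshots listed by decreasing departure time and the window $[a_i,a_i+\beta]$.

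All the work outside the matrix products therefore takes time $O(M+n^2+n\sum_in_i)$. This is $O(n\sum_in_i)$, because $m_i\le nn_i$ and $n\le\sum_in_i$. It is within~\eqref{eq:time}, because $n_i\le2m_i$.

Finally, each snapshot requires two products of an $n\times n_i$ matrix over $\LT$ by a non-negative rational $n_i\times n_i$ matrix with $m_i$ non-zero entries. Such a product takes time $O(nm_i)$ if computed directly. It takes time $O(n\,n_i^{1.589})$ if we split the rows into $\lceil n/n_i\rceil$ groups and apply Lemma~\ref{lem:bucket} to each group. This proves~\eqref{eq:time}. The last sentence of the theorem holds because $\sum_im_i=M$, and because $k$ is at most $T$ times the number of distinct travel times.\qed

\section{Proof of Theorem~\ref{thm:other}}
\label{app:other}

\paragraph{Part (a)}
For Fo we have $(p,q,r)=(1,0,0)$. All non-zero entries of the matrices $F_i$ then have exponent $0$, so the forward products are ordinary products. In the definition of $B_i$, replace $x^{a_i}R$ by the matrix whose entry $(s,t)$ is $1/\sigma^*_{s,t}$ if $\chi_{s,t}=1$ and $c^*_{s,t}=a_i$, and is $0$ otherwise. In the expansion leading to~\eqref{eq:Delta}, this deletes the terms of the non-optimal walks and leaves the others unchanged. Hence $\Delta[s,u]=\delta_{s,u}$. The backward products are now ordinary products too, so each of the $2T$ products takes time $O(n^{\omega+\eps})$.

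\paragraph{Parts (b) and (c)}
For each node $v$, introduce states $v^{\mathrm{start}}$, $v^{\mathrm{end}}$, and $v^0,\dots,v^\beta$. Being in state $v^j$ just before step $i$ means that the walk has started and, at time $\tau_i$, has waited $j$ time units at $v$. Let $g_i=\tau_{i+1}-\tau_i$, with $g_i=1$ for the last step. Given $\xi\in\{1,x\}$, step $i$ has the following transitions.
\begin{itemize}
\item Each of $v^{\mathrm{start}}$ and $v^{\mathrm{end}}$ goes to itself, with weight $1$.
\item Each $v^j$ goes to $v^{j+g_i}$, with weight $\xi$.
\item For each $e\in E_i$ from $u$ to $v$, the state $u^{\mathrm{start}}$ and every state $u^j$ go both to $v^{\mathrm{end}}$ and to $v^{g_i-1}$, with weight $w_ex$.
\end{itemize}
Transitions to a superscript larger than $\beta$ are omitted. If $\beta=\infty$, we use a single waiting state per node and ignore the numerical superscripts. Let $N_i$ be the matrix of step $i$, where parallel transitions are added with $\oplus$. It has order $O(n)$ and exponents in $\{0,1\}$.

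The sequences of transitions from $s^{\mathrm{start}}$ to $t^{\mathrm{end}}$ in steps $1,\dots,f$ are in bijection with the $st$-walks contained in the first $f$ snapshots. With $\xi=1$, the sequence of a walk $W$ has weight $w(W)x^{|W|}$. The proof of Theorem~\ref{thm:nonrestless} then applies to the entries $(s^{\mathrm{start}},t^{\mathrm{end}})$, and gives~(b).

For~(c), insert empty snapshots so that there are $L$ steps and every $g_i$ is $1$, and take $\xi=x$. Each step from the first edge of $W$ to its last edge, both included, contributes one factor $x$. The weight of $W$ is then $w(W)x^{\arr(W)-\dep(W)}$, so the root of the tree gives the Fa counts. The time bound follows from the analysis of the forward phase in Appendix~\ref{app:nonrestless} and from Lemma~\ref{lem:diff}.\qed

\section{Proof of Theorem~\ref{thm:bits}}
\label{app:bits}

Let $\ell=d+O(\log(2M))$ be an integer, with a sufficiently large implied constant. We run Algorithm~\ref{alg:scan} over the non-negative reals, with ordinary addition in place of $\oplus$ and with $x=2^{-(M+\ell)}$. We use $\Delta[s,u]$ itself as the estimate of $\delta_{s,u}$.

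\paragraph{The error due to $x$}
The proofs of~\eqref{eq:Z} and~\eqref{eq:Delta} use only the semiring laws and the absence of cancellation, so both identities remain valid. Costs are integers and there are fewer than $2^M$ walks. The term of $t$ in~\eqref{eq:Delta} therefore equals
\[
\frac{\sigma^*_{s,u,t}+\eta'}{\sigma^*_{s,t}+\eta},\qquad\text{with }0\le\eta\le2^{-\ell}\text{ and }0\le\eta'\le M2^{-\ell}.
\]
Since $\sigma^*_{s,t}\ge1$ and $\sigma^*_{s,u,t}\le M\sigma^*_{s,t}$, it differs from $\sigma^*_{s,u,t}/\sigma^*_{s,t}$ by at most $M2^{-\ell}$. It is also at most $M$, being an average of values $\mu_u(W)$. Hence
\begin{equation}\label{eq:soft}
|\Delta[s,u]-\delta_{s,u}|\le nM2^{-\ell}\qquad\text{and}\qquad\Delta[s,u]\le nM.
\end{equation}

\paragraph{The products}
We store positive numbers as $a2^z$, with integers $0<a<2^\ell$ and $z$. The formulas of Appendix~\ref{app:restless} show that $|z|$ is polynomial in $M$, $a_{\max}$, and $\ell$. Each scalar operation thus takes $(d+\log(Ma_{\max}))^{O(1)}$ bit operations. Call a computed value \emph{$\eta$-accurate} if it lies between $e^{-\eta}$ and $e^{\eta}$ times the exact value. A scalar operation, or a direct sum of at most $n$ terms, is $O(n2^{-\ell})$-accurate with respect to its operands. We adapt Lemma~\ref{lem:bucket} to give the same guarantee.

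Let $\Lambda=\ell+\lceil\log_2n\rceil$. The \emph{key} of a stored number $y>0$ is the integer $c$ with $2^{-(c+1)\Lambda}<y\le2^{-c\Lambda}$. Its \emph{scaled value} $y\,2^{(c+1)\Lambda+\ell}$ is a positive integer not exceeding $2^{\Lambda+\ell}$. Form the buckets and the matrix $Y$ as before, with keys in place of exponents and scaled values in place of coefficients. Compute $YA$ exactly. This uses a fixed rational bilinear scheme recursively, to depth $O(\log n)$, so all the numbers involved have $O(\Lambda)$ bits.

For each pair $(s,v)$, find the first bucket $j$ with $(YA)[(s,j),v]\ne0$, and return $0$ if there is none. Otherwise, return the sum of the contributions of bucket $j$ \emph{and of bucket $j+1$}, if it exists. The contribution of a heavy bucket is obtained by rescaling its entry of $YA$, and that of a light bucket is summed directly. Every key in a later bucket exceeds every key in bucket $j$ by at least $2$. Each omitted term is thus smaller than $2^{-\Lambda}$ times an included term, and the omitted terms form at most a fraction $n2^{-\Lambda}\le2^{-\ell}$ of the sum. The result is $O(n2^{-\ell})$-accurate, and the number of operations is as in Lemma~\ref{lem:bucket}.

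\paragraph{The propagation of errors}
Count as one \emph{step} either a scalar operation outside the matrix products or the computation of one entry of a product. There are $N=O(nM)$ steps, and each is $\theta$-accurate with respect to its operands, where $\theta=O(n2^{-\ell})$. Except for the multiplications $F_i[s,u]B_i[s,u]$, every step is an inversion or a linear combination with exact non-negative coefficients. Such a step turns $\eta$-accurate operands into an $(\eta+\theta)$-accurate result.

All entries of $F_i$ and $B_i$ are therefore $N\theta$-accurate, and all entries of $\Delta$ are $3N\theta$-accurate. Zeros are preserved, so the values $\chi_{s,u}$ are exact. We evaluate the sum of Fact~\ref{fact:formula} in fixed point, with $\ell$ fractional bits. By~\eqref{eq:soft}, the total error in $b_u$ is $O(n^2M\cdot N\theta)=O(n^4M^22^{-\ell})$. As $n\le2M$, this is at most $2^{-d}$ by the choice of $\ell$.\qed

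\section{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

Besides the theorem of Baur and Strassen, we use two classical results over $\Q$ (see also~\cite[Chapters~14 and~15]{BCS}).
\begin{itemize}
\item If a straight-line program of length $S$, possibly with divisions, computes a set of quadratic forms, then these forms lie in the linear span of at most $S$ products of two linear forms (Strassen~\cite{Strassen}).
\item The bilinear map consisting of $h$ independent products of $\nu\times\nu$ matrices has rank at least $h\nu^\omega$ (Sch\"onhage~\cite[Theorem~7.1]{Schonhage}).
\end{itemize}

\paragraph{The graph for $\beta=\infty$}
Let $\nu=\lfloor n/10\rfloor$, $h=\lfloor(T-2)/5\rfloor$, and $T_0=5h+2$. Take six layers $V^0,\dots,V^5$, each a copy of $\{1,\dots,\nu\}$. Let $s_j$ and $t_j$ be the copies of $j$ in $V^0$ and in $V^5$. Snapshot $i$ departs at time $i$.

Snapshot $1$ contains the identity matching from $V^0$ to $V^1$, and snapshot $T_0$ contains the identity matching from $V^4$ to $V^5$. In between there are $h$ rounds. Round $z$ consists of five complete bipartite snapshots, in the following order and with the following matrices of multiplicities:
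\[
V^1\xrightarrow{X_z}V^2,\qquad
V^2\xrightarrow{Y_z}V^3,\qquad
V^3\xrightarrow{U_z}V^4,\qquad
V^2\xrightarrow{Y'_z}V^3,\qquad
V^1\xrightarrow{X'_z}V^2.
\]
For each $j$, add a \emph{bypass}: a path from $s_j$ to $t_j$ through four new nodes, with its edges in snapshots $1,2,3,4$, and $T_0$. Let $u_j$ be its first inner node. The graph has $10\nu$ nodes.

Take an arithmetic program of length $S$ for this graph, and fix to $1$ all multiplicities outside the $5h$ matrices. The program never divides by zero on positive inputs. It therefore still computes the values $b_u$, as rational functions of the entries of these matrices.

All $s_jt_j$-walks have the same departure time, arrival time, and number of edges, so they are all optimal under each criterion. Let $\pi_j$ be the sum of $w(W)$ over those that go through the layers. A walk that enters $u_j$ starts at $s_j$. If it continues, it ends at $t_j$ or at one of the other three inner nodes of the bypass. Every walk from $s_j$ to one of these three nodes visits $u_j$ exactly once. Thus
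\begin{equation}\label{eq:bypass}
b_{u_j}=3+\frac1{1+\pi_j}.
\end{equation}

\paragraph{The graph for finite $\beta$}
Let snapshot $i$ depart at time $i(\beta+1)$ instead. Consecutive edges of a walk must then belong to consecutive snapshots. Add a loop at every node of $V^1,\dots,V^4$ in snapshots $2,\dots,T_0-1$, and at the last inner node of each bypass in snapshots $5,\dots,T_0-1$. The multiplicities of the loops are also fixed to $1$.

Every $s_jt_j$-walk now uses exactly one edge of each snapshot, so again all of them are optimal. Deleting the loops is a weight-preserving bijection from these walks to the $s_jt_j$-walks of the previous graph. Hence~\eqref{eq:bypass} holds, with the same polynomials $\pi_j$.

\paragraph{Extracting independent products}
By~\eqref{eq:bypass}, the cubic form $\Pi=\sum_j\pi_j$ has a program of length $S+O(\nu)$. Its partial derivatives, which are quadratic forms, then have a program of length $S'=O(S+\nu)$. By Strassen's result, they lie in the span of $S'$ products of two linear forms.

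A walk counted by $\Pi$ uses an edge from $V^1$ to $V^2$, later an edge from $V^2$ to $V^3$, and later an edge from $V^3$ to $V^4$. The derivative of $\Pi$ with respect to $U_z[v,j]$ is therefore the entry $(j,v)$ of
\[
D_z=\overline X_zY_z+\sum_{i<z}\overline X_i\,(Y_i+Y'_i),
\qquad\text{where}\quad
\overline X_i=X_i+\sum_{l<i}(X_l+X'_l).
\]
Substitute $X'_i=-X_i$ and $Y'_i=-Y_i$, for every $i$, in the $S'$ products of linear forms. No division remains at this point, so the substitution is legitimate. It turns $D_z$ into $X_zY_z$.

All entries of $X_1Y_1,\dots,X_hY_h$ thus lie in the span of $S'$ products of two linear forms in the entries of the $X_i$ and the $Y_i$. Keep only the part of each product that is bilinear in these two groups of variables. This part is a sum of two terms, each a linear form in the first group times a linear form in the second. So $h$ independent matrix products have rank at most $2S'$, and Sch\"onhage's inequality gives
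\[
h\nu^\omega\le2S'=O(S+\nu).
\]
Since $\omega\ge2$, $\nu=\Omega(n)$, and $h=\Omega(T)$, we conclude that $S=\Omega(n^\omega T)$ for all sufficiently large $n$.\qed

\end{document}
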